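\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Absence of the Anomalous Localized Resonance for Strictly Convex Layers via the Rellich Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Helmholtz equation in $\R^d$, $d\ge3$, with a leading coefficient equal to $-1+\eta$ between two strictly convex surfaces and to $1$ elsewhere. Using layer potentials and pseudodifferential calculus, Kettunen, Lassas and Ola showed that the limit problem $\eta=0$ is well posed in $H^1$, and concluded that anomalous localized resonance (ALR) is absent. We give a short proof by integration by parts. When $-1+\eta$ lies on the unit circle, the interface terms in the Rellich identity cancel, and for an explicit vector field the remaining term controls the whole gradient. We obtain well-posedness without conditions on Dirichlet eigenvalues, and strong $H^1$ convergence as $\eta\to0$ in any closed cone that contains no real direction. An example shows that the real directions, which the original statement allows, must be excluded.
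\end{abstract}

\section{Introduction and statement of main results}

Let $D$ and $\Omega$ be smooth bounded domains in $\R^d$, $d\ge 3$, with $\overline D\subset\Omega$. We write $S=\Omega\setminus\overline D$ for the layer between them, $\Gamma_1=\p D$ and $\Gamma_2=\p\Omega$ for the interfaces, and $\nu$ for the unit normal on $\Gamma=\Gamma_1\cup\Gamma_2$ pointing out of $S$. Throughout, $D$ and $\Omega$ are \emph{strictly convex} in the sense used in \cite{KLO}: they are convex and all principal curvatures of their boundaries are positive.

Fix $k>0$ and $b\in\C$. For $\eta\in\C$ with $|\eta|<1$, put $\sigma=-1+\eta$ and
\[
(a_\eta,q)=(\sigma,\,bk^2)\ \text{ in }S,\qquad (a_\eta,q)=(1,\,k^2)\ \text{ in }\R^d\setminus S .
\]
Given $s\in\R$ and a source $f\in H^s(\R^d)$ supported in a compact set $K\subset\R^d\setminus\overline\Omega$, we look for $u$ with
\begin{gather}
-\nabla\cdot(a_\eta\nabla u)-qu=f\quad\text{in }\R^d,\label{eq}\\
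(\p_r-ik)u=o\big(r^{(1-d)/2}\big)\quad\text{uniformly as } r=|x|\to\infty.\label{rad}
\end{gather}
The restrictions $v_1,v_2,v_3$ of $u$ to $D$, $S$ and $\R^d\setminus\overline\Omega$ are the unknowns of the transmission problem in \cite{KLO}, with $k_{\rm e}=k$, $k_{\rm i}^2=bk^2/\sigma$ and $\tau=1/\sigma$. We have written the Sommerfeld condition in its standard $d$-dimensional form.

Let $G$ be the outgoing fundamental solution of $-(\Delta+k^2)$. Solutions are required to satisfy $u-G*f\in H^1_\loc(\R^d)$. For $s\ge-1$ this just says that $u\in H^1_\loc(\R^d)$. For rougher sources it allows the singularity that $f$ forces on $K$.

\begin{definition}[\cite{KLO}]
Let $u^\eta$ solve \eqref{eq}--\eqref{rad} for a fixed $f$, and let $\eta\to0$ in a given set. One speaks of \emph{weak anomalous localized resonance} (w-ALR) if $\limsup\|u^\eta\|_{H^1(S)}=\infty$, and of \emph{ALR} if $\|u^\eta\|_{H^1(S)}\ge c|\eta|^{-1/2}$ for some $c>0$.
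\end{definition}

Interest in these resonances comes largely from the cloaking effect that Milton and Nicorovici \cite{MN} found for a planar annulus in the quasi-static regime. Ammari et al.\ explained it through the Neumann--Poincar\'e operator \cite{ACKLM} and showed that it disappears for concentric balls in $\R^3$ \cite{ACKLM2}. For strictly convex bodies in the same regime, see \cite{AKMN}.

At positive frequency, the contrasts $\sigma\ne-1$ go back to Costabel and Stephan \cite{CS}. Ola \cite{O} treated $\sigma=-1$ for one strictly convex interface, and Kettunen, Lassas and Ola \cite{KLO} treated the layer. Both papers reduce the problem to the boundary and use the principal symbol of the double layer operator. Cacciapuoti, Pankrashkin and Posilicano \cite{CPP} obtained the corresponding $H^1$ result in a bounded domain from boundary triplets and the symbols of Dirichlet-to-Neumann maps.

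The work closest in method to ours is that of Nguyen \cite{N}, who handles strictly convex interfaces variationally. He reflects the solution across the interface and applies the Dirichlet principle to the resulting Cauchy problem. His theorem covers much more general coefficients. However, it controls the gradient only with a weight that vanishes on $\Gamma$, and it needs a special compactness criterion and a non-standard uniqueness argument.

In this paper the unweighted $H^1$ estimate is read off from the Rellich identity \cite{R}. As in \cite{KLO}, uniqueness is a hypothesis.

\begin{itemize}
\item {\bf Injectivity assumption $(A_\eta)$}: for $f=0$, the only solution of \eqref{eq}--\eqref{rad} is $u=0$.
\end{itemize}

\noindent By Proposition \ref{uniq}, $(A_0)$ holds whenever $\im b\ge0$, and in particular for $b=\pm1$.

\begin{theorem}\label{limit}
Let $d\ge3$, let $D$ and $\Omega$ be strictly convex, and assume $(A_0)$. Then for $\eta=0$ the problem \eqref{eq}--\eqref{rad} has a unique solution $u^0$, and
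\begin{equation}\label{bound}
\|u^0\|_{H^1(\Omega)}\le C_{K,s}\|f\|_{H^s}.
\end{equation}
\end{theorem}

For $0<c\le1$, let $\Sigma_c=\{\eta\in\C:\ |\im\eta|\ge c|\eta|\}$.

\begin{theorem}\label{conv}
Let $d\ge3$ and let $D$ and $\Omega$ be strictly convex.
\begin{enumerate}
\item[(a)] Assume $(A_0)$ and fix $c$. For all sufficiently small $\eta\in\Sigma_c$, the problem \eqref{eq}--\eqref{rad} has a unique solution $u^\eta$. It satisfies \eqref{bound} uniformly in $\eta$, and
\[
u^\eta-u^0\to0\ \text{ in }H^1_\loc(\R^d)\quad\text{as }\eta\to0\text{ in }\Sigma_c .
\]
In particular, neither ALR nor w-ALR occurs in $\Sigma_c$.
\item[(b)] For any $\eta\in\C$ with $|\eta|<1$, the problem is uniquely solvable if $(A_\eta)$ holds.
\end{enumerate}
\end{theorem}

\noindent The proofs are in Section 4, after two preparatory sections.

\medskip
These theorems correspond to Theorems 1.2 and 1.3 of \cite{KLO}, with two differences. First, the conditions on Dirichlet eigenvalues imposed there are not needed. Second, the convergence statement has to be corrected. In \cite{KLO} it is asserted outside an open conical neighborhood of $i\R$, that is, in a closed cone which may contain a real half-axis. For a cone that does, the assertion is false, as Theorem \ref{example} shows. Every other closed cone lies in some $\Sigma_c$. Thus Theorem \ref{conv} covers all the closed cones for which the assertion is true, including those around the imaginary axis. The separate result of \cite{KLO} on flat interfaces is not discussed here.

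Applying the Rellich identity on both sides of an interface is a known technique for positive contrasts, see Escauriaza, Fabes and Verchota \cite{EFV}. Its use with a normal field to compare normal and tangential derivatives is also classical, see \cite{GKLP}. The curvature term in our vector field plays the role of the correction term in Nguyen's reflection. What we add is that for $|\sigma|=1$ the identity has no interface term and can be made coercive, so that $\sigma=-1$ can be reached along the unit circle. Besides basic Sobolev space and Hilbert space theory, we quote only $H^2$ regularity for strongly elliptic equations and standard facts on the Helmholtz equation outside a ball. None of these involves convexity or the critical contrast.

\section{The Rellich identity}

Fix a ball $B=B(0,R)$ containing $\overline\Omega\cup K$. For a real vector field $X\in C_0^\infty(B;\R^d)$, define the symmetric matrix
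\[
Q_X=(\nabla\cdot X)I-DX-(DX)^T .
\]
We denote by $\p_\nu u_S$ the normal derivative of $u$ on $\Gamma$ taken from $S$.

\begin{lemma}\label{rellich}
Let $\im\eta\ne0$, and let $u\in H^1(B)$ satisfy $-\nabla\cdot(a_\eta\nabla u)=h\in L^2(B)$. If $X$ is normal to $\Gamma$ at each point of $\Gamma$, then
\begin{equation}\label{rel}
\int_B Q_X\nabla u\cdot\nabla\overline u\,dx+2\re\int_B\frac{h}{a_\eta}\,X\cdot\nabla\overline u\,dx
=(|\sigma|^2-1)\int_\Gamma (X\cdot\nu)\,|\p_\nu u_S|^2\,dS .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard regularity theorem obtained by tangential difference quotients \cite[Theorem 4.20]{McL}: if $\alpha$ is constant on each side of a smooth hypersurface, $\re\alpha>0$, $u\in H^1$ and $\nabla\cdot(\alpha\nabla u)\in L^2$, then $u$ is locally $H^2$ up to the hypersurface from each side. It applies with $\alpha=e^{-i(\arg\sigma)/2}a_\eta$, where $|\arg\sigma|<\pi$. We need no bound on the $H^2$ norm.

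Hence the field $F=|\nabla u|^2X-2\re\big((X\cdot\nabla\overline u)\nabla u\big)$ is $W^{1,1}$ on each side of $\Gamma$, and there
\[
\nabla\cdot F=Q_X\nabla u\cdot\nabla\overline u-2\re\big((X\cdot\nabla\overline u)\Delta u\big),\qquad \Delta u=-h/a_\eta .
\]
Since $X$ is normal to $\Gamma$, on either side of $\Gamma$ we have
\[
F\cdot\nu=(X\cdot\nu)\big(|\nabla_\Gamma u|^2-|\p_\nu u|^2\big).
\]
The tangential gradient $\nabla_\Gamma u$ is the same on both sides, and the normal derivative from outside $S$ is $\sigma\p_\nu u_S$. Adding the divergence theorems in $S$ and $B\setminus\overline S$ gives \eqref{rel}.
\end{proof}

The curvature hypothesis enters only through the next lemma.

\begin{lemma}\label{field}
There is a field $X\in C_0^\infty(B;\R^d)$, normal to $\Gamma$, with $Q_X\ge I$ in a neighborhood of $\Gamma$.
\end{lemma}

\begin{proof}
Near $\Gamma_j$, let $t$ be the signed distance to $\Gamma_j$, positive outside the convex body that $\Gamma_j$ bounds. On $\Gamma$, the Hessian $D^2t$ annihilates the unit normal $\nabla t$, and its tangential eigenvalues are the principal curvatures $\kappa_1,\dots,\kappa_{d-1}>0$. Let $H=\Delta t|_\Gamma$ be their sum. Since $d\ge3$,
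\[
\varepsilon:=\min_\Gamma\min_l\,(H-\kappa_l)>0 .
\]
Near $\Gamma$, put
\[
X=\big(1+(\Delta t-\varepsilon)\,t\big)\nabla t .
\]
On $\Gamma$ we have $X=\nabla t$ and
\[
DX=D^2t+(H-\varepsilon)\nabla t\otimes\nabla t,\qquad \nabla\cdot X=2H-\varepsilon .
\]
So $Q_X$ has the normal eigenvalue $\varepsilon$ and the tangential eigenvalues $2(H-\kappa_l)-\varepsilon\ge\varepsilon$. Now multiply $X$ by $2/\varepsilon$ and by a cutoff function equal to $1$ near $\Gamma$.
\end{proof}

\section{Reduction to a ball}

We may assume that the source is smooth. Indeed, take $\chi\in C_0^\infty(B\setminus K)$ equal to $1$ near $\overline\Omega$, and let $w=G*f$. Then $u$ solves \eqref{eq}--\eqref{rad} if and only if $u-(1-\chi)w$ solves the same problem with the source
\begin{equation}\label{source}
\widetilde f=-2\nabla\chi\cdot\nabla w-w\Delta\chi\in C_0^\infty(B\setminus\overline\Omega).
\end{equation}
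As $G$ is smooth away from the origin, $\|\widetilde f\|_{L^2}\le C_{K,s}\|f\|_{H^s}$. The subtracted function vanishes in $\Omega$ and is independent of $\eta$. It is therefore enough to prove the theorems for smooth $f$, with $s=0$ in \eqref{bound}.

Next we recall that each element of $H^{1/2}(\p B)$ is the trace of a unique outgoing solution of $(\Delta+k^2)u=0$ outside $B$, given by separation of variables \cite[Chapter 9]{McL}. The map $\Lambda:u|_{\p B}\mapsto\p_ru|_{\p B}$ multiplies spherical harmonics of degree $n$ by the logarithmic derivative at $R$ of $r^{1-d/2}H^{(1)}_\mu(kr)$, where $\mu=n+d/2-1$. This number is
\begin{equation}\label{dtn}
\lambda_n=-\frac{n+d-2}{R}+k\,\frac{H^{(1)}_{\mu-1}(kR)}{H^{(1)}_{\mu}(kR)},
\end{equation}
and the last quotient tends to $0$ as $n\to\infty$, see \cite[(10.6.2), (10.19.2)]{DLMF}. Thus $\Lambda=-T+L$, where $T$ is the positive operator with multipliers $(n+d-2)/R$ and $L$ is bounded on $L^2(\p B)$.

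On $V=H^1(B)$ we use the following equivalent norm and sesquilinear form:
\[
\|u\|_V^2=\int_B|\nabla u|^2dx+\langle Tu,u\rangle_{\p B},\qquad
E_\eta(u,v)=\int_Ba_\eta\nabla u\cdot\nabla\overline v\,dx+\langle Tu,v\rangle_{\p B}.
\]
We regard $V$ as a subspace of $Y=L^2(B)\oplus L^2(\p B)$ through the compact embedding $u\mapsto(u,u|_{\p B})$. The operator $M=q\oplus L$ is bounded on $Y$. By Green's formula, restriction to $B$ is a bijection from the solutions of \eqref{eq}--\eqref{rad} onto the solutions $u\in V$ of
\begin{equation}\label{weak}
E_\eta(u,v)=(f+Mu,v)_Y\quad\text{for all }v\in V,
\end{equation}
where $f$ stands for $(f,0)$.

\section{Absence of ALR}

We first record the usual sufficient condition for injectivity.

\begin{proposition}\label{uniq}
If $\im\eta\le0\le\im b$, then $(A_\eta)$ holds.
\end{proposition}

\begin{proof}
For $f=0$, Green's formula gives
\[
\im\int_{\p B}\overline u\,\p_ru\,dS=\im\eta\int_S|\nabla u|^2dx-k^2\im b\int_S|u|^2dx\le0 .
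\]
By Rellich's uniqueness theorem \cite[Chapter 9]{McL}, an outgoing solution with this property vanishes outside $B$. By analyticity, $u=0$ outside $\Omega$. The Cauchy data of $u|_S$ on $\Gamma_2$ then vanish, so its extension by zero solves a Helmholtz equation across $\Gamma_2$, and analyticity gives $u=0$ in $S$. In the same way $u=0$ in $D$.
\end{proof}

The main estimate is the following.

\begin{proposition}\label{apriori}
Let $|\sigma|=1$ and $\im\eta\ne0$. If $u\in V$ and $h\in Y$ satisfy $E_\eta(u,v)=(h,v)_Y$ for all $v\in V$, then
\[
\|u\|_V\le C\big(\|h\|_Y+\|u\|_Y\big),
\]
with $C$ independent of $\eta$.
\end{proposition}

\begin{proof}
Take $X$ from Lemma \ref{field}. The right-hand side of \eqref{rel} vanishes, so
\[
\int_BQ_X\nabla u\cdot\nabla\overline u\,dx\le C\|h\|_Y\|u\|_V .
\]
Since $Q_X\ge I$ near $\Gamma$, we can choose a smooth $\phi\ge0$ that vanishes near $\Gamma$, equals a constant $m\ge1$ near $\p B$, and satisfies $Q_X+\phi I\ge I$ in all of $B$. Then $v=a_\eta\phi u$ belongs to $V$. Testing with it and using $|a_\eta|=1$, we get
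\[
\int_B\phi|\nabla u|^2dx+m\langle Tu,u\rangle_{\p B}
=(h,v)_Y-\int_B\overline u\,\nabla\phi\cdot\nabla u\,dx
\le C\big(\|h\|_Y+\|u\|_Y\big)\|u\|_V .
\]
The sum of the two left-hand sides is at least $\|u\|_V^2$.
\end{proof}

We apply this to an auxiliary problem for which the bound in $Y$ is automatic: given $g\in Y$, find $u\in V$ with
\begin{equation}\label{aux}
E_\eta(u,v)+i(u,v)_Y=(g,v)_Y\quad\text{for all }v\in V.
\end{equation}

\begin{proposition}\label{model}
If $\im\eta>0$ or $\eta=0$, then \eqref{aux} has a unique solution $u=R_\eta g$, and $R_\eta:Y\to V$ is bounded. In the sector $\im\eta\ge c|\eta|$, the operators $R_\eta$ are uniformly bounded, and $R_\eta g\to R_0g$ in $V$ as $\eta\to0$ for every $g\in Y$.
\end{proposition}

\begin{proof}
For $u\in V$, let $z=E_\eta(u,u)+i\|u\|_Y^2$. Then
\[
\re z=\|u\|_V^2-(2-\re\eta)\|\nabla u\|_{L^2(S)}^2,\qquad
\im z=\im\eta\,\|\nabla u\|_{L^2(S)}^2+\|u\|_Y^2 .
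\]
For $\im\eta\ge0$ and $|\eta|<1$, it follows that
\begin{equation}\label{coer}
\|u\|_Y^2\le|z|,\qquad \im\eta\,\|u\|_V^2\le4|z| .
\end{equation}
By the first inequality, a solution of \eqref{aux} is unique and satisfies $\|u\|_Y\le\|g\|_Y$. By the second and the Lax--Milgram lemma, $R_\eta$ exists and is bounded when $\im\eta>0$.

Now let $\eta_j=1-e^{-i/j}$, so that $|-1+\eta_j|=1$, $\im\eta_j>0$ and $\eta_j\to0$. Proposition \ref{apriori}, with $u=R_{\eta_j}g$ and $h=g-iu$, gives $\|R_{\eta_j}g\|_V\le3C\|g\|_Y$. A weak limit point $u_0$ of this sequence solves \eqref{aux} with $\eta=0$ and obeys the same bound. This defines $R_0$.

Finally, let $\im\eta\ge c|\eta|>0$. The difference $w_\eta=R_\eta g-u_0$ satisfies
\begin{equation}\label{diff}
E_\eta(w_\eta,v)+i(w_\eta,v)_Y=-\eta\int_S\nabla u_0\cdot\nabla\overline v\,dx .
\end{equation}
Taking $v=w_\eta$ and using \eqref{coer}, we find
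\begin{equation}\label{strong}
c\,\|w_\eta\|_V^2\le4\Big|\int_S\nabla u_0\cdot\nabla\overline{w}_\eta\,dx\Big| .
\end{equation}
Hence $\|w_\eta\|_V\le(4/c)\|u_0\|_V$, which is the uniform bound. By \eqref{diff}, each weak limit point of $w_\eta$ as $\eta\to0$ solves \eqref{aux} with $\eta=0$ and $g=0$, and so vanishes. Thus $w_\eta\to0$ weakly, and then strongly by \eqref{strong}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{limit} and \ref{conv}(a)]
The operator $N=M+i$ is compact from $V$ to $Y$, and \eqref{weak} is equivalent to
\begin{equation}\label{fred}
(I-R_\eta N)u=R_\eta f .
\end{equation}
By $(A_0)$ and the Fredholm alternative, $I-R_0N$ is invertible on $V$. This proves Theorem \ref{limit}.

Let $\eta\to0$ with $\im\eta\ge c|\eta|$. The $R_\eta$ are uniformly bounded and converge strongly, and $N$ is compact, so $R_\eta N\to R_0N$ in operator norm. Hence $I-R_\eta N$ is invertible for small $\eta$, with uniformly bounded inverse, and
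\[
u^\eta=(I-R_\eta N)^{-1}R_\eta f\ \longrightarrow\ (I-R_0N)^{-1}R_0f=u^0\quad\text{in }H^1(B).
\]
The ball $B$ may be arbitrarily large. For the lower half of $\Sigma_c$, repeat the argument with $-i$ in place of $i$ in \eqref{aux}, $\eta_j$ and $N$. Then \eqref{coer} holds with $|\im\eta|$, and the limit is again the unique solution $u^0$.
\end{proof}

The remaining statement concerns the classical case $\sigma\neq-1$. It also follows from \eqref{rel}.

\begin{proof}[\bf Proof of Theorem \ref{conv}(b)]
The Fredholm alternative applies to \eqref{fred} whenever $R_\eta$ exists and is bounded. So we only have to construct $R_\eta$ for real $\eta\ne0$, where uniqueness for \eqref{aux} is already known from \eqref{coer}. Let $\|g\|_Y=1$, $\eta'=\eta+i\delta$ with $\delta>0$ small, $u=R_{\eta'}g$ and $h=g-iu$. Then $\|u\|_Y\le1$ and $\|h\|_Y\le2$. The constants below are independent of $g$ and $\delta$.

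As $|-1+\eta'|$ stays away from $1$, the identity \eqref{rel} with $X|_\Gamma=\nu$ gives $\|\p_\nu u_S\|_{L^2(\Gamma)}\le C(1+\|u\|_V)$. The trace inequality gives $\|u\|_{L^2(\Gamma)}^2\le C\|u\|_V\|u\|_Y$. Therefore, by Green's formula in $S$,
\[
\|u\|_V^2=(h,u)_Y+(2-\eta')\int_S|\nabla u|^2dx
\le C+C\int_\Gamma|u\,\p_\nu u_S|\,dS\le C(1+\|u\|_V)^{3/2}.
\]
Thus $\|u\|_V\le C$, and a weak limit as $\delta\to0$ defines $R_\eta g$.
\end{proof}

\section{Presence of w-ALR for real $\eta$}

This section is not used in the proofs above. It shows that the restrictions in Theorem \ref{conv} are necessary. The mechanism is well known: a sphere has plasmon resonances at real contrasts tending to $-1$. These are used to produce resonance in \cite{LLL} and, at positive frequency, in \cite{LL}.

\begin{theorem}\label{example}
Let $d=3$, $D=B(0,1)$, $\Omega=B(0,2)$, $k>0$ and $b\in\R$.
\begin{enumerate}
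\item[(a)] There are $f\in C_0^\infty(\R^3\setminus\overline\Omega)$ and real numbers $\eta_n^-<0<\eta_n^+$ tending to $0$ such that $\|u^{\eta_n^\pm}\|_{H^1(S)}\to\infty$.
\item[(b)] There are arbitrarily small $\eta$ with $\im\eta>0$ for which $(A_\eta)$ fails.
\end{enumerate}
\end{theorem}

The solutions in (a) exist and are unique by Proposition \ref{uniq} and Theorem \ref{conv}(b). For $k=b=1$, say, the eigenvalue conditions of \cite{KLO} hold as well. Part (b) shows that unique solvability in a full neighborhood of $\eta=0$ requires injectivity to be assumed for each $\eta$, even when $b$ is real.

\begin{proof}
Let $Y_n$ be an $L^2$-normalized spherical harmonic of large degree $n$, and let $\eta=\theta/n$ with $\theta\in\C$, $|\theta|\le2$. The solutions of $(\Delta+\kappa)(y(r)Y_n)=0$ are spanned by
\[
y_\mu(r)=r^\mu\Big(1+\sum_{m\ge1}\frac{(-\kappa r^2/4)^m}{m!\,(\mu+\frac32)(\mu+\frac52)\cdots(\mu+m+\frac12)}\Big),\qquad \mu=n,\ -n-1 .
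\]
We use $\kappa=k^2$ outside $S$ and $\kappa=bk^2/\sigma$ in $S$. In the denominator, $|\mu+\frac32|\ge n-\frac12$ and the later factors have modulus at least $\frac12$. Hence, uniformly in $1\le r\le3$ and in $\theta$,
\begin{equation}\label{asym}
y_\mu=r^\mu\big(1+O(1/n)\big),\qquad ry_\mu'/y_\mu=\mu+O(1/n).
\end{equation}

Suppose that a solution $y$ on $[\rho,\rho+1]$, $\rho\in\{1,2\}$, satisfies
\[
\rho y'(\rho)/y(\rho)=-n-1+\gamma+O(1/n),\qquad \tfrac12\le|\gamma|\le3 .
\]
Write $y/y(\rho)=\alpha\,y_n/y_n(\rho)+(1-\alpha)\,y_{-n-1}/y_{-n-1}(\rho)$. By \eqref{asym}, $2n\alpha=\gamma+O(1/n)$, and at $\rho+1$ the second term is exponentially smaller than the first. Therefore
\begin{equation}\label{step}
\frac{y(\rho+1)}{y(\rho)}=\frac{\gamma}{2n}\Big(\frac{\rho+1}{\rho}\Big)^n\big(1+O(1/n)\big),\qquad
\frac{ry'}{y}\Big|_{r=\rho+1}=n+O(1/n).
\end{equation}

Now take $y=y_n/y_n(1)$ for $r<1$ and continue it so that $yY_n$ solves \eqref{eq} with $f=0$. Going outward, $y'/y$ is multiplied by $1/\sigma=-1-\theta/n+O(n^{-2})$ at $r=1$ and by $\sigma=-1+\theta/n$ at $r=2$. If $|\theta\pm1|\ge\frac12$, we can apply \eqref{step} first with $\gamma=1-\theta$ and then with $\gamma=1+\theta$. This gives
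\begin{equation}\label{end}
y(3)=\frac{3^n}{4n^2}(1-\theta^2)\big(1+O(1/n)\big),\qquad \frac{3y'(3)}{y(3)}=n+O(1/n).
\end{equation}

(a) For real $\theta$, the number $y(3)$ is real and continuous in $\theta$. It is positive at $\theta=0$ and negative at $\theta=\pm2$. So $y(3)=0$ for some $\eta_n^+\in(0,2/n)$ and some $\eta_n^-\in(-2/n,0)$. For these $\eta$, the function equal to $yY_n$ for $r<3$ and to $0$ for $r>3$ solves \eqref{eq}--\eqref{rad} with the nonzero source $y'(3)Y_n\,dS$, where $dS$ is the surface measure on $\{r=3\}$.

Let $f=\sum_{n\ge1}n^{-1}Y_n\,dS\in H^{-1}(\R^3)$. Since the coefficients are radial, uniqueness shows that the $Y_n$-component of $u^{\eta_n^\pm}$ in $r<3$ is $y(r)/(ny'(3))$. On $[2,3]$, $y$ is a multiple of $y_{-n-1}/y_{-n-1}(3)-y_n/y_n(3)$. By the trace theorem and \eqref{asym}, there are $c_1,c_2>0$ with
\[
\|u^{\eta_n^\pm}\|_{H^1(S)}\ge c_1\frac{|y(2)|}{n|y'(3)|}\ge \frac{c_2}{n^2}\Big(\frac32\Big)^n\to\infty .
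\]
Replacing $f$ by the smooth source \eqref{source} does not change the solutions in $\Omega$.

(b) Let $\lambda_n$ be given by \eqref{dtn} with $R=3$. The function
\[
\theta\mapsto 6n\,3^{-n}\big(y'(3)-\lambda_ny(3)\big)
\]
is holomorphic in $|\theta|<2$. By \eqref{end}, it tends to $1-\theta^2$ uniformly on the circle $|\theta-1|=\frac12$. By Rouch\'e's theorem, it has a zero inside this circle for large $n$. At that zero, $yY_n$ is a nontrivial outgoing solution with $f=0$, and Proposition \ref{uniq} forces $\im\eta>0$.
\end{proof}

\end{document}
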